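\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{wh}[thm]{Working Hypothesis}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tran}{Tran}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
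\newcommand{\scn}{\mathrm{sc}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tbG}{\widetilde{\mathbf{G}}}
\newcommand{\tbH}{\widetilde{\mathbf{H}}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\hG}{\widehat{\mathbf{G}}}
\newcommand{\hH}{\widehat{\mathbf{H}}}
\newcommand{\hD}{\widehat{\mathbf{D}}}
\newcommand{\hT}{\widehat{\mathbf{T}}}
\newcommand{\htG}{\widehat{\widetilde{\mathbf{G}}}{}}
\newcommand{\htH}{\widehat{\widetilde{\mathbf{H}}}{}}
\newcommand{\vp}{\varphi}
\newcommand{\tvp}{\widetilde{\varphi}}
\newcommand{\si}{\sigma}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\cS}{\mathcal{S}}
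\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\LL}[1]{{}^{L}#1}

\begin{document}

\title[Multiplicity in restriction and character identities]{Multiplicity in restriction for $p$-adic groups from endoscopic character identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a homomorphism of reductive $p$-adic groups with abelian kernel and cokernel, the multiplicities in the pullback of an irreducible representation are expected to equal multiplicities for the component groups of $L$-parameters. We assume the tempered local Langlands correspondence, with its endoscopic character identities and the usual rule for direct products with tori. We prove that this reciprocity law, including the compatibility of $L$-packets with restriction, then holds whenever the homomorphism is bijective on the component groups of the centres. It holds for all homomorphisms if and only if one further normalization is made, and we show that this normalization is not automatic. We also extend the decomposition theorem of Hiraga and Saito from inner forms of $\SL_n$ to general groups.
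\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An irreducible representation of a reductive $p$-adic group can acquire multiplicities when it is restricted to a subgroup with the same derived group. Labesse and Langlands \cite{LL} met this phenomenon for the non-split inner form of $\SL_2$, and Keys \cite{Keys} for special unitary groups. Hiraga and Saito \cite{HS} described it for all inner forms of $\SL_n$ in terms of the component groups, or $\cS$-groups, of $L$-parameters. Xu \cite{Xu} studied quasi-split groups under the conjectures of twisted endoscopy. For arbitrary groups, Choiy \cite[Section 4]{Ch} proved that the multiplicity equals a multiplicity for $\cS$-groups, under five working hypotheses. Three of them are the local Langlands correspondence, the generic packet conjecture and the internal structure of $L$-packets. The other two prescribe how conjugation and twisting act on $L$-packets. That theorem also starts from representations whose $L$-parameters and enhancements are already known to match.

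The complete reciprocity law, which also says which representations occur in a restriction, was conjectured by Adler and Prasad \cite[Conjecture 1]{AP} and by Solleveld \cite[Conjecture 2]{Sol}; see also \cite[Conjecture 2.15]{KalICM}. It refines Borel's desideratum \cite[10.3(5)]{Bor}. Solleveld verified it for several classes of representations, and Bourgeois and Mezo \cite{BM} for regular supercuspidal parameters of tame quasi-split groups. When Kaletha \cite{KalIso} and Dillery \cite{Dil} reduce the refined correspondence to groups with connected centre, they assume a form of this law for those groups, in addition to the endoscopic character identities.

The aim of this paper is to derive the reciprocity law from the character identities, and to identify the one part of it that they do not imply.

We now state the results. Let $F$ be a finite extension of $\QQ_p$, and let $f:\bG\to\tbG$ be a homomorphism of connected reductive $F$-groups whose kernel is central and whose image contains $\tbG_{\der}$. The groups need not be quasi-split. Put $G=\bG(F)$ and $\tG=\tbG(F)$. We assume Kaletha's form of the tempered local Langlands conjecture over $F$, that is, a parametrization $(\vp,\rho)\mapsto\si(\vp,\rho)$ satisfying the ordinary endoscopic character identities. We also assume the usual rule for the direct product of a group and a torus. These are Working Hypotheses \ref{wh1}, \ref{wh2} and \ref{wh3}. We assume nothing about generic representations or twisted endoscopy, and no relation between the $L$-packets of $G$ and those of $\tG$. The reciprocity law is the formula
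\begin{equation}\label{intro law}
\si(\tvp,\trho)\circ f\;\simeq\;\bigoplus_{\rho}\,\langle\trho,\rho\rangle\cdot\si(\vp,\rho),\qquad \vp=\LL{f}\circ\tvp,
\end{equation}
where $\langle\trho,\rho\rangle$ is the multiplicity of $\trho$ in the pullback of $\rho$ to the $\cS$-group of $\tvp$. We prove \eqref{intro law} whenever
\begin{equation}\label{intro tight}
\pi_0(Z(\bG))\longrightarrow\pi_0(Z(\tbG))\quad\text{is bijective,}
\end{equation}
and in particular whenever the centres are connected (Theorem \ref{main thm}).

Every $\bG$ embeds in a group $\bG^\natural$ with connected centre such that $G^\natural=Z(G^\natural)\,G$. Restriction from $G^\natural$ to $G$ preserves irreducibility. Theorem \ref{main thm} also shows that \eqref{intro law} holds for \emph{every} $f$ if and only if $L$-parameters are compatible with one such embedding for each quasi-split $\bG$. This is the normalization by which the correspondence for disconnected centres is defined in \cite{KalIso}. It does not follow from the working hypotheses (Example \ref{E7}). Even without it, we obtain for every inclusion $\bG\subset\tbG$, and every constituent $\si$ of a tempered representation $\ts$ of $\tG$, the formula
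\begin{equation}\label{intro formula}
\langle\si,\ts\rangle_G=\frac{\dim\rho}{\dim\trho}\,|\Pi_\rho(\tS)|^{-1}
\end{equation}
(Theorem \ref{formula thm}). Here $\rho$ is the enhancement of an extension of $\si$ to $G^\natural$, the group $\tS$ is an explicit normal subgroup of its $\cS$-group, and $\trho$ is any member of the set $\Pi_\rho(\tS)$ of constituents of $\rho|_{\tS}$.

Finally, we lift the equality of multiplicities to an isomorphism of representations. For an inclusion satisfying \eqref{intro tight}, or for any inclusion under the normalization above, we construct an isomorphism
\begin{equation}\label{intro HS}
\bigoplus_{\trho}\trho\boxtimes\si(\tvp,\trho)\;\simeq\;\bigoplus_{\rho}\rho\boxtimes\si(\vp,\rho)
\end{equation}
of representations of $\cS_{\vp,\scn}\times G$, where $\cS_{\vp,\scn}$ acts on the left side by operators that commute with $\tG$ up to characters (Theorem \ref{HS thm}). For inner forms of $\SL_n\subset\GL_n$ such a decomposition is due to Hiraga and Saito.

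The main difficulty is that $\bG$ is in general not an endoscopic group of $\tbG$, so no character identity for these two groups compares their $L$-packets. In a basic case we construct a third group $\bJ$ that has both $\tbG\times(\text{torus})$ and $\bG\times(\text{torus})$ as endoscopic groups, together with one $L$-parameter of $\bJ$ that factors through both (Proposition \ref{link}). The solvability of local Galois groups and a d\'evissage of Galois lattices reduce \eqref{intro tight} to this case.

All of these results are conditional on the working hypotheses, which are open in general. We use them for auxiliary groups such as $\bJ$, and not only for $\bG$, $\tbG$ and their endoscopic groups; see Remark \ref{which groups}.

Section \ref{sec background} fixes notation. Section \ref{sec restriction} contains the unconditional facts that we need on representations, transfer factors and tori. Section \ref{sec main} states the hypotheses and proves \eqref{intro law}, \eqref{intro formula} and \eqref{intro HS}. Appendix \ref{sec examples} gives two examples.

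\section{Notation and background}\label{sec background}

\subsection{Notation and conventions}
Let $\Gamma$ and $W_F$ be the absolute Galois group and the Weil group of $F$, and put $L_F=W_F\times\SL_2(\CC)$. Bold letters denote $F$-groups, connected and reductive unless stated otherwise, and the corresponding plain letters denote their groups of $F$-points. We write $\LL{\bG}=\hG\rtimes W_F$. Tempered representations are irreducible and unitary. The Harish-Chandra character of $\si$ is $\Theta_\si$, and ${}^g\si(x)=\si(g^{-1}xg)$. We use the same notation for conjugation of representations of finite groups.

For a finite extension $E/F$ put $\bR_E=\Res_{E/F}\mathbb{G}_m$. An \emph{induced torus} is a product of such tori. A \emph{$z$-extension} is a surjection $\bG_1\to\bG$ whose kernel is an induced torus and for which $\bG_{1,\der}$ is simply connected. It is surjective on $F$-points.

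A cocycle $a\in Z^1(W_F,Z(\hG))$ defines a character $\chi_a$ of $G$, functorially in $\bG$ \cite[10.2]{Bor}. This character is trivial if and only if $a$ is a coboundary; see the appendix by Labesse and Lapid to \cite{LM}.

\subsection{Morphisms and multiplicities}\label{morphisms}
By a \emph{morphism} $f:\bG\to\tbG$ we mean an $F$-homomorphism whose kernel is central and whose image contains $\tbG_{\der}$. It identifies the adjoint groups, and it has duals $\hat f:\htG\to\hG$ and $\LL{f}$. We write $f^*$ for the pullback of representations and functions, and we put
\[
\langle\si,\ts\rangle_G=\dim\Hom_G(\si,f^*\ts).
\]

The map $\pi_0(Z(\bG))\to\pi_0(Z(\tbG))$ is surjective, because $\tbG=f(\bG)Z(\tbG)^\circ$. We call $f$ \emph{tight} if it is bijective. Thus a composite of two morphisms is tight if and only if both are. The group $\pi_0(Z(\bG))$ is dual to the fundamental group of $\hG_{\der}$, so $f$ is tight if and only if $\hat f$ is injective on $\htG_{\der}$. A surjective morphism whose kernel is a torus is tight.

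An \emph{inclusion} $\bG\subset\tbG$ is an injective morphism. Its cokernel is a torus $\bD$, and we write $\lambda:\tbG\to\bD$ for the quotient map. Then $\hat f$ is surjective with kernel $\hD$. For a homomorphism of tori $\bD'\to\bD$, the fibre product $\tbG\times_{\bD}\bD'$ is connected and reductive, and it contains $\bG$ with cokernel $\bD'$.

Any two inclusions $\bG\subset\bG_1$ and $\bG\subset\bG_2$ have an \emph{amalgam}: a group with connected centre, with inclusions of $\bG_1$ and $\bG_2$ that agree on $\bG$. Indeed, embed $(Z(\bG_1)\times Z(\bG_2))/Z(\bG)$ in a torus $\bT$ and take $(\bG\times\bT)/Z(\bG)$, both quotients being antidiagonal.

\subsection{$L$-parameters and $\cS$-groups}\label{S-groups}
All $L$-parameters $\vp:L_F\to\LL{\bG}$ are tempered, and we impose no relevance condition. For an inclusion $f$, every $\vp$ is of the form $\LL{f}\circ\tvp$ by \cite[Th\'eor\`eme 8.1]{Lab}; the lift can be made tempered by twisting it with a cocycle in $\hD$.

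Let $C_\vp$ be the centralizer of $\vp$ in $\hG$, and let $S_{\vp,\scn}$ be the preimage in $\hG_{\scn}$ of $C_\vp/Z(\hG)^\Gamma\subset\hG_{\ad}$. Following \cite{Art}, put
\[
\cS_\vp=\pi_0\big(C_\vp/Z(\hG)^\Gamma\big),\qquad \cS_{\vp,\scn}=\pi_0(S_{\vp,\scn}).
\]
Let $\Sigma\supset S_{\vp,\scn}$ be the group of $s\in\hG_{\scn}$ whose image in $\hG_{\ad}$ is fixed by $\Ad\vp(L_F)$. The formula $a_s(w)=s\cdot\Ad\vp(w)(s)^{-1}$ defines a homomorphism $\Sigma\to Z^1(W_F,Z(\hG_{\scn}))$, which is trivial on $\Sigma^\circ$ and satisfies
\begin{equation}\label{a_s}
s\vp s^{-1}=a_s\vp.
\end{equation}
Let $\chi_s$ be the character of $\bG_{\ad}(F)$ attached to $a_s$. For $s\in S_{\vp,\scn}$ it depends only on the image of $s$ in $\cS_\vp$. Hence each $g\in\bG_{\ad}(F)$ defines a character $\chi_g:s\mapsto\chi_s(g)$ of $\cS_\vp$.

The next lemma is a form of \cite[Lemma 5.3.4]{CL}; see also \cite{Ch,Xu}.

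\begin{lm}\label{S lemma}
Let $f:\bG\to\tbG$ be a morphism and let $\vp=\LL{f}\circ\tvp$. Then
\[
\cS_{\tvp,\scn}=\{s\in\cS_{\vp,\scn}:\chi_s|_{\tG}=1\},\qquad \cS_{\tvp}=\{s\in\cS_{\vp}:\chi_s|_{\tG}=1\}.
\]
If $f$ is an inclusion, then $X(\tvp):=\{\chi_s|_{\tG}:s\in\cS_\vp\}$ is the group of all $\chi_a$ such that $a\in Z^1(W_F,\hD)$ and $a\tvp$ is conjugate to $\tvp$.
\end{lm}

\begin{proof}
The group $\Sigma$ and the cocycles $a_s$ are the same for $\vp$ and $\tvp$. An element $s\in\Sigma$ lies in $S_{\vp,\scn}$ if and only if $cs$ centralizes $\vp$ for some $c\in Z(\hG)$. By \eqref{a_s} this means that $a_s$ becomes a coboundary in $Z(\hG)$, that is, $\chi_s|_G=1$. The same holds for $\tvp$, and both $S_{\vp,\scn}$ and $S_{\tvp,\scn}$ have identity component $\Sigma^\circ$. This gives the first equality. Dividing by the image of $Z(\hG_{\scn})$ gives the second.

Let $f$ be an inclusion and $x\in\htG$. We have $x\tvp x^{-1}=a\tvp$ for some $a$ with values in $\hD$ if and only if $\hat f(x)\in C_\vp$. In that case $\chi_a=\chi_s|_{\tG}$, where $s\in\hG_{\scn}$ has the same adjoint image as $x$. Since $\hat f$ is surjective, the last assertion follows.
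\end{proof}

A \emph{rigidification} of $\bG$ consists of a quasi-split group $\bG^*$ with a Whittaker datum, a finite central subgroup $\bZ\subset\bG^*$, and a rigid inner twist $(\xi,z):\bG^*\to\bG$ with $z\in Z^1(u\to W,\bZ\to\bG^*)$, in the sense of \cite[Section 5.1]{KalRig}. Let $S_\vp^+$ be the preimage of $C_\vp$ in the dual group of $\bG^*/\bZ$, and put $\cS_\vp^+=\pi_0(S^+_\vp)$. The cocycle $z$ determines a character of the preimage of $Z(\hG)^\Gamma$. Let $\Irr(\vp)$ be the set of irreducible representations of $\cS^+_\vp$ on which that preimage acts by this character. Its members are the \emph{enhancements} of $\vp$.

A morphism $f$ carries a rigidification of $\bG$ to one of $\tbG$, with finite subgroup the image of $\bZ$. We always use rigidifications related in this way. For $\vp=\LL{f}\circ\tvp$ there is then a natural map $S^+_{\tvp}\to S^+_\vp$, and we put
\[
\langle\trho,\rho\rangle=\dim\Hom_{\cS^+_{\tvp}}(\trho,\rho),\qquad\trho\in\Irr(\tvp),\ \rho\in\Irr(\vp).
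\]

Two kinds of rigidification will be singled out. If $\bG$ is quasi-split, a \emph{trivial} rigidification has $\bG^*=\bG$, $\bZ=1$ and $(\xi,z)=(\mathrm{id},1)$. In this case $\Irr(\vp)=\Irr(\cS_\vp)$. For any $\bG$, we may instead take $\bZ=Z(\bG^*_{\der})$ and let $z$ come from $\bG^*_{\scn}$. Then $z$ gives a character $\zeta$ of $Z(\hG_{\scn})$, and pullback along a natural map $\cS^+_\vp\to\cS_{\vp,\scn}$ identifies $\Irr(\vp)$ with Arthur's set $\Irr(\cS_{\vp,\scn},\zeta)$. The image of this map and that of $Z(\hG_{\scn})$ generate $\cS_{\vp,\scn}$ \cite[Section 4.6]{KalGlob}. Therefore
\[
\langle\trho,\rho\rangle=\dim\Hom_{\cS_{\tvp,\scn}}(\trho,\rho).
\]
This is the setting of \cite{Ch}, and we adopt it whenever we regard enhancements as representations of $\cS_{\vp,\scn}$.

\subsection{Endoscopic transfer}\label{transfer}
Let $\dot s\in S^+_\vp$ be semisimple, with image $s\in C_\vp$. Put $\hH=Z_{\hG}(s)^\circ$ and $\cH=\hH\cdot\vp(W_F)$, and let $\bH$ be the corresponding quasi-split endoscopic group. A \emph{$z$-pair} for $(\vp,\dot s)$ consists of a $z$-extension $\bH_1\to\bH$ and an $L$-embedding $\eta:\cH\to\LL{\bH_1}$ extending $\hH\to\hH_1$ \cite[Section 2.2]{KS}. We require $\eta\circ\vp$ to be tempered, which can always be arranged.

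Let $\delta\in G$ have strongly regular image in $\bG_{\ad}$, and let $\bT$ be its centralizer. Such elements suffice to determine virtual characters. The stable classes of elements $\gamma\in H$ related to $\delta$ correspond to the stable classes of admissible $F$-embeddings $\bT\to\bH$. For a stable function $\Xi$ on $H_1$, put
\[
\Tran(\Xi)(\delta)=\sum_\gamma\Delta(\gamma_1,\delta)\,\Delta_{IV}(\gamma,\delta)^{-2}\,\Xi(\gamma_1).
\]
Here $\gamma_1\in H_1$ lifts $\gamma$, and it is understood that the summands do not depend on the lifts.

The function $\Delta$ is the normalized transfer factor of \cite[Section 5.3]{KalRig}. It is built from the following terms \cite{LS,KS}, where $\delta^*\in G^*$ is stably conjugate to $\delta$:
\begin{itemize}
\item the root number of the difference of the character modules of minimal Levi subgroups of $\bG^*$ and $\bH$;
\item the terms $\Delta_I$, $\Delta_{II}$, $\Delta_{IV}$, which depend only on data in $\bG^*_{\scn}$, the adjoint image of $s$, and the values of the roots at $\delta^*$;
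\item the pairing of $\dot s$ with $\mathrm{inv}(\delta^*,\delta)\in H^1(u\to W,\bZ\to\bT)$;
\item the term $\Delta_{III_2}=\chi_b(\gamma_1)$.
\end{itemize}
In the last term, $\bT_1$ is the preimage of $\bT$ in $\bH_1$, and $b\in Z^1(W_F,\hT_1)$ is defined by $\xi_{\bT_1}(w)=b(w)\,\eta(\xi_{\bT}(w))$. The maps $\xi_{\bT}:\LL{\bT}\to\cH\subset\LL{\bG}$ and $\xi_{\bT_1}:\LL{\bT_1}\to\LL{\bH_1}$ are the $L$-embeddings given by $\chi$-data.

\section{On restriction of representations and of transfers}\label{sec restriction}

Nothing in this section depends on the local Langlands conjecture.

\subsection{Restriction for $p$-adic groups}
For a morphism $f$ and an irreducible representation $\ts$ of $\tG$, the pullback $f^*\ts$ is a finite direct sum of irreducible representations \cite{Sil}, with character $f^*\Theta_{\ts}$. Let $\Pi_{\ts}(G)$ be the set of its constituents. For an inclusion, let $I(\ts)$ be the group of characters $\chi$ of $\tG/G$ with $\ts\chi\simeq\ts$. For $\chi\in I(\ts)$ there is an invertible operator $A_\chi$, unique up to a scalar, such that
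\begin{equation}\label{A}
A_\chi\,\ts(g)=\chi(g)\,\ts(g)A_\chi\qquad(g\in\tG).
\end{equation}

\begin{pro}[{\cite[Section 2]{GK}, \cite[Section 2]{Tad}, \cite[Chapter 2]{HS}}]\label{clifford}
Let $\bG\subset\tbG$ be an inclusion.
\begin{enumerate}[(a)]
\item An irreducible $\ts$ is tempered if and only if its central character is unitary and the members of $\Pi_{\ts}(G)$ are tempered. Every tempered $\si$ occurs in a tempered $\ts$.
\item Two tempered representations of $\tG$ with a common constituent differ by a unitary character of $\tG/G$.
\item The set $\Pi_{\ts}(G)$ is one $\tG$-orbit, and the $A_\chi$ form a basis of $\End_G(\ts)$. In particular, $|I(\ts)|=|\Pi_{\ts}(G)|\cdot\langle\si,\ts\rangle_G^2$ for $\si\in\Pi_{\ts}(G)$.
\end{enumerate}
\end{pro}

Since $\tG/G$ is open of finite index in $D$, each of its unitary characters is $\chi_a$ for a bounded $a\in Z^1(W_F,\hD)$.

\subsection{Restriction of transfers}
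The next two lemmas are formal properties of transfer factors. Comparisons of this kind appear in \cite[Section 4]{LS}, \cite[Section 5]{KalIso} and \cite[Section 3]{Xu}.

\begin{lm}\label{factors}
The factor $\Delta$ has the following properties.
\begin{enumerate}[(a)]
\item For a trivial rigidification, $\dot s=1$, and the $z$-pair $(\bG_1,\LL{p})$ given by a $z$-extension $p:\bG_1\to\bG$, it equals $1$ on related pairs.
\item For a direct product of data, it is the product of the two factors.
\item Replacing $\eta$ by $a^{-1}\eta$, where $a\in Z^1(W_F,Z(\hG))$, multiplies $\Delta(\gamma_1,\delta)$ by $\chi_a(\delta)$.
\item There is a sign $\epsilon$, depending only on conventions, such that
\[
\Delta(\gamma_1,g\delta g^{-1})=\chi_s(g)^{\epsilon}\,\Delta(\gamma_1,\delta)\qquad(g\in\bG_{\ad}(F)).
\]
\end{enumerate}
\end{lm}

\begin{proof}
Parts (a) and (b) hold term by term. In (c) the only change is that $b$ becomes $ab$. In (d) the ratio of the two factors is the pairing of $s^{\pm1}$ with $\mathrm{inv}(\delta,g\delta g^{-1})$. This invariant is the image of the coboundary $c_g\in H^1(F,Z(\bG_{\scn}))$ of $g$. Cup products commute with connecting maps up to sign, so the ratio is the Tate pairing of $c_g$ with $a_s^{\pm1}$, which is $\chi_s(g)^{\pm1}$. See \cite[I.2.7]{MW}, and also \cite{KalGen,Xu}.
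\end{proof}

Two conventions for $\Delta$ are in use, and they differ by $\dot s\mapsto\dot s^{-1}$ \cite{KS2}. Passing from one to the other changes the sign $\epsilon$ and replaces all enhancements by their contragredients. It does not affect any multiplicity. \emph{We use the convention for which $\epsilon=1$.} Among our theorems, only Theorem \ref{HS thm} is sensitive to this choice.

\begin{lm}\label{pullback}
Let $f:\bG\to\tbG$ be a morphism, let $\vp=\LL{f}\circ\tvp$, and let $\dot s\in S^+_\vp$ be the image of a semisimple $\dot t\in S^+_{\tvp}$. For each $z$-pair $(\tbH_1,\tilde\eta)$ for $(\tvp,\dot t)$, there are a $z$-pair $(\bH_1,\eta)$ for $(\vp,\dot s)$ and a morphism $f_1:\bH_1\to\tbH_1$ such that
\[
\eta\circ\vp=\LL{f_1}\circ\tilde\eta\circ\tvp\qquad\text{and}\qquad f^*\Tran(\Xi)=\Tran(f_1^*\Xi).
\]
If $f$ is an inclusion, then so is $f_1$. If $f$ is tight, then so is $f_1$.
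\end{lm}

\begin{proof}
The groups $\htH$ and $\hH$ have the same roots, and $\cH=Z(\hG)\cdot\LL{f}(\widetilde{\cH})$. Hence $\hat f:\htH\to\hH$ is dual to a morphism $\bH\to\tbH$ with the same kernel and cokernel as $f$. It is tight if $f$ is, because $\htH_{\der}\subset\htG_{\der}$.

Put $\bH_1=\bH\times_{\tbH}\tbH_1$, and let $f_1$ be the second projection. The derived group of $\bH_1$ covers that of $\tbH_1$, so $\bH_1\to\bH$ is a $z$-extension. The last two assertions follow. Define
\[
\eta\big(c\cdot\LL{f}(x)\big)=c\cdot\LL{f_1}(\tilde\eta(x))\qquad(c\in Z(\hG),\ x\in\widetilde{\cH}).
\]
This is well defined, because the two maps $\htH\to\hH_1$ agree. It is an $L$-embedding extending $\hH\to\hH_1$, and it satisfies the first formula.

Let $\bT$ and $\widetilde{\bT}$ be the centralizers of $\delta$ and $f(\delta)$. Over $\bar F$, admissible embeddings $\bT\to\bH$ correspond bijectively and $\Gamma$-equivariantly to admissible embeddings $\widetilde{\bT}\to\tbH$. The two sums defining $\Tran$ therefore have the same index set.

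Use the same splitting, $a$-data and $\chi$-data on both sides. The root numbers agree, since the contributions of the central tori cancel. The terms $\Delta_I$, $\Delta_{II}$ and $\Delta_{IV}$ depend only on data common to both sides. The pairings with $\dot s$ and $\dot t$ agree, because the duality of \cite[Corollary 5.4]{KalRig} is functorial in $\bZ\to\bT$. Finally, the $L$-embeddings given by $\chi$-data commute with $\LL{f}$ and $\LL{f_1}$. Hence $b=\hat f_1\circ\tilde b$, and so $\chi_b(\gamma_1)=\chi_{\tilde b}(f_1(\gamma_1))$. This proves $\Delta(\gamma_1,\delta)=\Delta(f_1(\gamma_1),f(\delta))$, which gives the second formula.
\end{proof}

\subsection{Two lemmas on tori}
The first lemma uses Tate's splitting module of a cohomology class.

\begin{lm}\label{prescribed image}
Let $\bD$ be a torus, and let $U\subset D$ be an open subgroup of finite index. There is a surjection of tori $\bD'\to\bD$, whose kernel is a torus, such that the image of $D'$ is $U$.
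\end{lm}

\begin{proof}
Taking fibre products over $\bD$, we may assume that $U=\ker\chi$ for a character $\chi$ of finite order. Put $X=X^*(\bD)$. Tate--Nakayama duality identifies the characters of $D$ of finite order with $H^2(F,X)$. Choose a finite quotient $\Gamma_0$ of $\Gamma$ that splits $\bD$ and such that $\chi$ comes from $H^2(\Gamma_0,X)=\Ext^1_{\Gamma_0}(I,X)$. Here $I$ is the augmentation ideal of $\ZZ[\Gamma_0]$.

We obtain an extension of lattices $0\to X\to Y\to I\to0$. Its connecting map sends a generator of the cyclic group $H^1(F,I)=H^1(\Gamma_0,I)$ to $\chi$. So the kernel of $H^2(F,X)\to H^2(F,Y)$ is generated by $\chi$. Let $\bD'$ have character lattice $Y$. The image of $D'$ in $D$ is open of finite index, and its annihilator is generated by $\chi$. It is therefore $U$.
\end{proof}

As an application, take an inclusion $\bG\subset\tbG$ with $Z(\tbG)$ connected, and let $U=\lambda(Z(\tG))$. Then $\bG^\natural=\tbG\times_{\bD}\bD'$ satisfies
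\begin{equation}\label{natural}
\bG\subset\bG^\natural,\qquad Z(\bG^\natural)\text{ is connected},\qquad G^\natural=Z(G^\natural)\,G.
\end{equation}
Indeed, if $(g,d')\in G^\natural$, then $\lambda(g)=\lambda(c)$ for some $c\in Z(\tG)$, and $(g,d')=(c,d')(c^{-1}g,1)$. Embeddings with these properties are due to Kottwitz and Kaletha \cite[Section 5]{KalIso}.

The second lemma is an elementary relative of the results on resolutions by permutation modules in \cite{BG}.

\begin{lm}\label{devissage}
Let $\cC$ be a class of $F$-tori closed under isomorphisms, extensions and direct factors. Suppose that $\cC$ contains every quotient of an induced torus by an induced (possibly trivial) subtorus. Then $\cC$ contains all tori.
\end{lm}

\begin{proof}
Fix a finite quotient $\Gamma_0$ of $\Gamma$, put $\Lambda=\ZZ[\Gamma_0]$, and identify tori split by $\Gamma_0$ with their character lattices. Then $\cC$ contains the permutation lattices and the kernels of surjections between them.

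Let $\mathcal D$ be the class of finitely generated $\Lambda$-modules $M$ for which some surjection $\Lambda^r\to M$ has its kernel in $\cC$. By Schanuel's lemma, every such surjection then has its kernel in $\cC$. Hence $\mathcal D$ is closed under direct summands. By the horseshoe lemma it is closed under extensions.

Let $\ell$ be a prime, let $\Gamma_\ell$ be a Sylow $\ell$-subgroup of $\Gamma_0$, and put $P=\ZZ[\Gamma_0/\Gamma_\ell]$. The kernel of $\Lambda\to P/\ell P$ is an extension of $\ell P\simeq P$ by $\ker(\Lambda\to P)$, so $P/\ell P\in\mathcal D$. A finite module $M$ killed by $\ell$ is a direct summand of $\Ind_{\Gamma_\ell}^{\Gamma_0}M$. The latter has a filtration with quotients $P/\ell P$, because $\Gamma_\ell$ acts unipotently on $M$. It follows that $\mathcal D$ contains every finite module.

Now let $X$ be a lattice, choose a presentation $0\to Y\to\Lambda^r\to X\to0$, and put $n=|\Gamma_0|$. The kernel of $\Lambda^r\to X/nX$ lies in $\cC$. It is the pullback of this extension along $n:X\to X$. Since $n$ kills $\Ext^1_\Lambda(X,Y)=H^1(\Gamma_0,\Hom(X,Y))$, this kernel is isomorphic to $X\oplus Y$. Thus $X\in\cC$.
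\end{proof}

\section{Multiplicity in restriction}\label{sec main}

\subsection{Working hypotheses and two actions}
The first two hypotheses form the refined local Langlands conjecture of \cite[Section 5.4]{KalRig}, without any statement on genericity.

\begin{wh}\label{wh1}
For every group $\bG$ with a rigidification, there is a bijection $(\vp,\rho)\mapsto\si(\vp,\rho)$ from the $\hG$-conjugacy classes of pairs with $\rho\in\Irr(\vp)$ to the tempered representations of $G$. For a trivial rigidification, the virtual character
\[
S\Theta_\vp=\sum_{\rho\in\Irr(\cS_\vp)}\dim\rho\cdot\Theta_{\si(\vp,\rho)}
\]
is stable and independent of the Whittaker datum.
\end{wh}

We write $\cL(\si)$ for the class of the $L$-parameter of $\si$, and $\Pi_\vp=\cL^{-1}(\vp)$. With $e(\bG)$ the Kottwitz sign, put
\[
\Theta^{\dot s}_\vp=e(\bG)\sum_{\rho\in\Irr(\vp)}\tr\rho(\dot s)\,\Theta_{\si(\vp,\rho)}\qquad(\dot s\in S^+_\vp).
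\]

\begin{wh}\label{wh2}
For every $\vp$, every semisimple $\dot s\in S^+_\vp$, and every $z$-pair $(\bH_1,\eta)$ for $(\vp,\dot s)$, we have
\[
\Theta^{\dot s}_\vp=\Tran(S\Theta_{\eta\circ\vp}).
\]
\end{wh}

By the Weyl integration formula, this is the usual identity of distributions on matching functions. As in \cite{KalRig,KalIso}, the $z$-pair is arbitrary and the endoscopic group need not be elliptic.

\begin{wh}\label{wh3}
For a quasi-split group $\bG$ and a torus $\bT$, with trivial rigidifications, the representation $\si\boxtimes1$ of $G\times T$ has $L$-parameter $(\cL(\si),1)$.
\end{wh}

\emph{We assume these three hypotheses for the rest of the paper.} Every component of $S^+_\vp$ contains semisimple elements. So, by linear independence of characters, the $\Theta^{\dot s}_\vp$ with $\dot s$ semisimple determine the map $\rho\mapsto\si(\vp,\rho)$.

\begin{lm}\label{actions}
The correspondence has the following properties.
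\begin{enumerate}[(a)]
\item For a $z$-extension $p$ of a quasi-split group, $p^*S\Theta_\vp=S\Theta_{\LL{p}\circ\vp}$. In particular, $\cL(p^*\si)=\LL{p}\circ\cL(\si)$.
\item For bounded $a\in Z^1(W_F,Z(\hG))$, we have $\si(a\vp,\rho)=\si(\vp,\rho)\chi_a$.
\item For $g\in\bG_{\ad}(F)$, we have ${}^g\si(\vp,\rho)=\si(\vp,\rho\chi_g)$.
\item If $\vp=\LL{f}\circ\tvp$ for a morphism $f$, and $s\in S_{\vp,\scn}$, then $\si(\tvp,{}^s\trho)=\si(\tvp,\trho)\chi_s^{-1}$.
\item In the setting of Working Hypothesis \ref{wh3}, we have $\cL(\si\boxtimes\chi_b)=(\cL(\si),b)$ for bounded $b\in Z^1(W_F,\hT)$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (a) is Working Hypothesis \ref{wh2} for $\dot s=1$, by Lemma \ref{factors}(a).

For (b), the pairs $(\vp,\dot s)$ and $(a\vp,\dot s)$ give the same group $\cH$. If $(\bH_1,\eta)$ is a $z$-pair for the first, then $(\bH_1,a^{-1}\eta)$ is one for the second, and both lead to the same parameter of $\bH_1$. Lemma \ref{factors}(c) now gives $\Theta^{\dot s}_{a\vp}=\chi_a\Theta^{\dot s}_\vp$.

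For (c), Lemma \ref{factors}(d) gives $\Theta^{\dot s}_\vp(g^{-1}\delta g)=\chi_s(g)^{-1}\Theta^{\dot s}_\vp(\delta)$. This says that
\[
\sum_\rho\tr\rho(\dot s)\,\Theta_{{}^g\si(\vp,\rho)}=\sum_\rho\tr\rho(\dot s)\,\Theta_{\si(\vp,\rho\chi_g)}.
\]

For (d), conjugation by $s$ carries $(\tvp,\trho)$ to $(a_s\tvp,{}^s\trho)$, and we apply (b). Part (e) follows from (b) and Working Hypothesis \ref{wh3}.
\end{proof}

\begin{rem}
Up to the sign convention for $\chi_s$, parts (c) and (d) are the fourth and fifth working hypotheses of \cite{Ch}. Deducing (c) from the character identities is a known argument \cite{KalGen,Xu,KalICM}, and the passage from (b) to (d) is in \cite{Xu}. We claim no novelty for this lemma.
\end{rem}

\subsection{Restriction of $L$-packets}\label{packets}
In this subsection \emph{all groups are quasi-split, have simply connected derived group, and carry trivial rigidifications}. An isomorphism of such groups is a $z$-extension, so it respects $S\Theta$ and $\cL$ by Lemma \ref{actions}(a).

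Call an inclusion $f:\bG\subset\tbG$ \emph{compatible} if $\cL(\si)=\LL{f}\circ\cL(\ts)$ for every tempered $\ts$ and every $\si\in\Pi_{\ts}(G)$. Proposition \ref{clifford} and Lemma \ref{actions}(b),(e) give the following rules.
\begin{enumerate}
\item[(C1)] The class $\LL{f}\circ\cL(\ts)$ depends only on $\si$. So it suffices to check compatibility for one $\ts$ above each $\si$.
\item[(C2)] Let $\bG\subset\bG'\subset\bG''$, with $\bG'\subset\bG''$ compatible. Then $\bG\subset\bG'$ is compatible if and only if $\bG\subset\bG''$ is.
\item[(C3)] For a torus $\bT$, the inclusion $\bG\subset\bG\times\bT$ is compatible.
\end{enumerate}

The following proposition is the key step.

\begin{pro}\label{link}
Let $\bG\subset\tbG$ have cokernel $\bD=\bR_{F'}$. Suppose that there are a cyclic extension $E/F'$ and an $F$-homomorphism $\nu:\bR_E\to Z(\tbG)$ with $\lambda\circ\nu=\Nm_{E/F'}$. Then the inclusion is compatible.
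\end{pro}

\begin{proof}
\emph{Step 1: a parameter that factors through two tori.} Put $Q=\Gal(E/F')$ and $n=|Q|$, and define
\begin{align*}
\bK&=\Res_{F'/F}\{(h_1,h_2)\in\GL_n\times\GL_n:\det h_1=\det h_2\},\\
\bT_1&=\{(x_1,x_2)\in\bR_E\times\bR_E:\Nm_{E/F'}x_1=\Nm_{E/F'}x_2\}.
\end{align*}
Let $\bT_0$ be the diagonal torus of $\bK$. The common determinant, or the common norm, maps each of $\bK$, $\bT_0$, $\bT_1$ onto $\bD$. Denote the kernels by $\bK'$, $\bT_0'$, $\bT_1'$. Then $\bK'=\Res_{F'/F}(\SL_n\times\SL_n)$, the groups $\bT_i'$ are tori, and $\bT_0\simeq\bD\times\bT_0'$.

Suppose first that $F'=F$, so that
\[
\widehat{\bK}=\big(\GL_n(\CC)\times\GL_n(\CC)\big)/\{(c,c^{-1}):c\in\CC^\times\}.
\]
Let $r$ be the regular representation of $Q$ by permutation matrices, and put $\psi(w)=(r(w),r(w))\rtimes w$. The centralizer $U$ of $r(Q)$ in $\GL_n(\CC)$ is a maximal torus. The parameter $\psi$ centralizes the image of $U\times U$, which we identify with $\hT_0$. It also normalizes the diagonal torus of $\widehat{\bK}$, and with the resulting action of $W_F$ that torus is $\hT_1$. We get $L$-embeddings
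\[
\xi_i:\LL{\bT_i}\to\LL{\bK},\qquad t\rtimes w\mapsto t\,\psi(w)\qquad(i=0,1),
\]
which respect the maps from $\hD$.

Let $s_0$ be a regular element of $\hT_0$. It lies in $C_\psi^\circ$. Let $\omega$ be a faithful character of $Q$, and put $d=\mathrm{diag}(\omega(q))_{q\in Q}$ and $s_1=(d,d^{-1})$. Conjugation by $r(q)$ multiplies $d$ by a scalar and $d^{-1}$ by the inverse scalar. Hence $s_1\in C_\psi$. In both cases the connected centralizer of $s_i$ is $\hT_i$.

For general $F'$, we make this construction over $F'$ and apply Shapiro's lemma. We obtain $\psi$, $\xi_i$ and $s_i$ over $F$ with the same properties.

The images of $s_i$ and $\xi_i$ make $\bT_i'$ an endoscopic group of $\bK'$. Let $\Tran_i$ be the associated transfer. For every unitary character $\theta$ of $T_i'$,
\begin{equation}\label{nonzero}
\Tran_i(\theta)\text{ is a non-zero linear combination of irreducible characters of }K'.
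\end{equation}
Indeed, $\theta=S\Theta_b$ for a parameter $b$ of $\bT_i'$. By Working Hypothesis \ref{wh2}, $\Tran_i(\theta)=\Theta^{s_i}_{\xi_i\circ b}$. In this sum the trivial enhancement has coefficient $1$.

\emph{Step 2: the auxiliary group.} Put
\[
\bJ=\tbG\times_{\bD}\bK,\qquad\bJ_i=\tbG\times_{\bD}\bT_i,
\]
and let $q_i:\bJ_i\to\tbG$ be the projection. The dual groups are the antidiagonal quotients $(\htG\times\widehat{\bK})/\hD$ and $(\htG\times\hT_i)/\hD$.

Let $\vp$ be a parameter of $\bG$, choose a lift $\tvp$, and let $\Phi$ be the image of $(\tvp,\psi)$ in $\LL{\bJ}$. The image of $(1,s_i)$, which we again call $s_i$, centralizes $\Phi$. Its connected centralizer is $\widehat{\bJ}_i$, and $\mathrm{id}\times\xi_i$ identifies $\LL{\bJ_i}$ with $\widehat{\bJ}_i\cdot\Phi(W_F)$. The derived group of $\bJ_i$ is $\bG_{\der}$, which is simply connected. So the inverse of this identification is a $z$-pair for $(\Phi,s_i)$, and it sends $\Phi$ to $\LL{q_i}\circ\tvp$. Thus
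\begin{equation}\label{two identities}
\Theta^{s_i}_\Phi=\Tran\big(S\Theta_{\LL{q_i}\circ\tvp}\big)\qquad(i=0,1).
\end{equation}

We restrict these identities along the inclusion $\bG\times\bK'\subset\bJ$. The corresponding inclusion in Lemma \ref{pullback} is $\bG\times\bT_i'\subset\bJ_i$. By Lemma \ref{factors}(a),(b), the transfer from $\bG\times\bT_i'$ to $\bG\times\bK'$ is the identity in the first variable and $\Tran_i$ in the second.

\emph{Step 3: comparison.} We have $\bJ_0\simeq\tbG\times\bT_0'$, with $q_0$ the first projection. By Lemma \ref{actions}(e), the packet of $\LL{q_0}\circ\tvp$ consists of the $\ts\boxtimes1$ with $\ts\in\Pi_{\tvp}$. Also $\Theta^{s_0}_\Phi=S\Theta_\Phi$, since $s_0\in C_\Phi^\circ$. So there are positive integers $n_{\ts}$ with
\begin{equation}\label{first}
S\Theta_\Phi|_{G\times K'}=\sum_{\ts\in\Pi_{\tvp}}n_{\ts}\,(\Theta_{\ts}|_G)\boxtimes\Tran_0(1).
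\end{equation}

On the other hand, the map
\[
\bG\times\bT_1\longrightarrow\bJ_1,\qquad(g,x)\longmapsto(g\,\nu(x_1),x)
\]
is an isomorphism. Under it, $q_1$ restricts on $\bG$ to the given inclusion. Hence $\LL{q_1}\circ\tvp=(\vp,b)$ for some bounded $b$, and the packet of this parameter consists of the $\si\boxtimes\chi_b$ with $\si\in\Pi_\vp$. Since $\nu$ is central, such a representation restricts to the subgroup $G\times T_1'\subset J_1$ of Step 2 as $\si\boxtimes\theta_\si$, for a unitary character $\theta_\si$. So there are positive integers $n_\si$ with
\begin{equation}\label{second}
\Theta^{s_1}_\Phi|_{G\times K'}=\sum_{\si\in\Pi_\vp}n_\si\,\Theta_\si\boxtimes\Tran_1(\theta_\si).
\end{equation}

Fix $\si\in\Pi_\vp$. By \eqref{nonzero} and \eqref{second}, some irreducible representation $\si\boxtimes\kappa$ of $G\times K'$ occurs in the restriction of a member of $\Pi_\Phi$. Every member of $\Pi_\Phi$ has a positive coefficient in $S\Theta_\Phi$, so $\si\boxtimes\kappa$ has a positive coefficient in \eqref{first}. Therefore $\si$ occurs in some $\ts\in\Pi_{\tvp}$. We conclude by (C1).
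\end{proof}

\begin{thm}\label{tight compatible}
Every tight inclusion of the groups considered in this subsection is compatible.
\end{thm}

\begin{proof}
We first extend Proposition \ref{link} from cyclic to Galois extensions $E/F'$, by induction on $[E:F']$. If $E=F'$, then $\tbG\simeq\bG\times\bD$ and (C3) applies. Otherwise, since $\Gal(E/F')$ is solvable, there is a field $F'\subsetneq E'\subset E$ that is cyclic over $F'$. Using the norm $\bR_{E'}\to\bD$, form
\[
\bG\;\subset\;\bG^\flat:=\tbG\times_{\bD}\bR_{E'}\;\subset\;\tbG\times\bR_{E'}.
\]
The first inclusion has cokernel $\bR_{E'}$, and $(\nu,\Nm_{E/E'}):\bR_E\to Z(\bG^\flat)$ lifts $\Nm_{E/E'}$. It is compatible by induction. The second inclusion is the kernel of the surjection $(g,x)\mapsto\lambda(g)^{-1}\Nm_{E'/F'}(x)$ onto $\bD$, and $x\mapsto(1,x)$ lifts $\Nm_{E'/F'}$. It is compatible by Proposition \ref{link}. Hence $\bG\subset\tbG\times\bR_{E'}$ is compatible, and so is $\bG\subset\tbG$, by (C2) and (C3).

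Let $\cC$ be the class of tori $\bD$ such that every tight inclusion with cokernel isomorphic to $\bD$ is compatible. We verify the conditions of Lemma \ref{devissage}.

\emph{The tori $\bR_{F'}$.} Tightness means that the kernel of the surjection $Z(\tbG)^\circ\to\bD$ is connected. So $X_*(Z(\tbG)^\circ)$ maps onto $X_*(\bR_{F'})=\ZZ[\Gamma/\Gamma_{F'}]$, where $\Gamma_{F'}=\Gal(\bar F/F')$. Lift the identity coset to a cocharacter, and choose a finite Galois extension $E/F'$ over which the lift is defined. We obtain a homomorphism $\nu:\bR_E\to Z(\tbG)$ with $\lambda\circ\nu=\Nm_{E/F'}$. Thus $\bR_{F'}\in\cC$.

\emph{Extensions.} For a subtorus $\bD_1\subset\bD$, both inclusions $\bG\subset\lambda^{-1}(\bD_1)\subset\tbG$ are tight. So $\cC$ is closed under extensions by (C2). In particular, it contains all induced tori.

\emph{Direct factors.} If $\bD\times\bD'\in\cC$, then $\bG\subset\tbG\times\bD'$ is compatible. So is $\bG\subset\tbG$, by (C2) and (C3).

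\emph{Quotients.} Let $\bD=\bR/\bR'$ with $\bR$ and $\bR'$ induced. Then $\tbG\times_{\bD}\bR\to\tbG$ is a $z$-extension. The inclusion $\bG\subset\tbG\times_{\bD}\bR$ is tight with cokernel $\bR$, hence compatible. Lemma \ref{actions}(a) shows that $\bG\subset\tbG$ is compatible.

By Lemma \ref{devissage}, $\cC$ contains all tori.
\end{proof}

We next pass from packets to their stable characters.

\begin{pro}\label{stable}
Let $\mathcal F$ be a class of compatible inclusions that is closed under the construction $f\mapsto f_1$ of Lemma \ref{pullback}. Then every $f\in\mathcal F$ satisfies
\begin{equation}\label{stable identity}
f^*S\Theta_{\tvp}=S\Theta_{\LL{f}\circ\tvp}\qquad\text{for all }\tvp.
\end{equation}
\end{pro}

\begin{proof}
We use induction on $\dim\bG_{\der}$. Put $\vp=\LL{f}\circ\tvp$. By Lemma \ref{S lemma}, $\cS_{\tvp}$ is normal in $\cS_\vp$ with quotient $X(\tvp)$. For $\si=\si(\vp,\rho)$, consider the representation
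\[
R_\si=\bigoplus_{\trho\in\Irr(\cS_{\tvp})}\langle\si,\si(\tvp,\trho)\rangle_G\cdot\trho
\]
of $\cS_{\tvp}$. Since $f$ is compatible, $f^*S\Theta_{\tvp}=\sum_{\si\in\Pi_\vp}\dim R_\si\cdot\Theta_\si$. We must show that $\dim R_\si=\dim\rho$.

Suppose that a character of $\tG/G$ carries one member of $\Pi_{\tvp}$ to a member of $\Pi_{\tvp}$. Then it lies in $X(\tvp)$, by Lemmas \ref{actions}(b) and \ref{S lemma}. Together with Proposition \ref{clifford}(b) and Lemma \ref{actions}(d), this shows that the constituents of $R_\si$ lie in a single $\cS_\vp$-orbit. By Clifford's theorem, the constituents of $\rho|_{\cS_{\tvp}}$ also form a single orbit.

Assume first that $\cS_{\tvp}\neq1$. A non-trivial element of $\cS_{\tvp}$ is represented by a non-central semisimple $t\in C_{\tvp}$, whose endoscopic group has a smaller derived group. The induction hypothesis, Lemma \ref{pullback} and Working Hypothesis \ref{wh2} give $f^*\Theta^t_{\tvp}=\Theta^{\hat f(t)}_\vp$. Comparing the coefficients of $\Theta_\si$, we see that the characters of $R_\si$ and $\rho|_{\cS_{\tvp}}$ agree away from the identity. Hence $R_\si-\rho|_{\cS_{\tvp}}$ is $k$ times the regular representation, for some $k\in\ZZ$. If $k\ne0$, then one of $R_\si$ and $\rho|_{\cS_{\tvp}}$ contains both the trivial representation and a non-trivial irreducible one. These lie in different orbits, a contradiction. Thus $k=0$.

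Assume now that $\cS_{\tvp}=1$; this case includes that of tori. Then $\Pi_{\tvp}=\{\ts\}$, the group $\cS_\vp\simeq X(\tvp)$ is abelian, and $I(\ts)=X(\tvp)$ by the second paragraph and Lemma \ref{actions}(d). As $s\mapsto\chi_s|_{\tG}$ is injective, every character of $\cS_\vp$ is $\chi_g$ for some $g\in\tG$. By Lemma \ref{actions}(c), $\tG$ acts transitively on $\Pi_\vp$. Compatibility then gives $\Pi_{\ts}(G)=\Pi_\vp$, a set with $|X(\tvp)|$ elements. Proposition \ref{clifford}(c) yields $\dim R_\si=\langle\si,\ts\rangle_G=1=\dim\rho$.
\end{proof}

\subsection{The reciprocity law and a multiplicity formula}
We return to arbitrary groups and rigidifications. Consider the following normalization.
\begin{enumerate}
\item[(N)] Every quasi-split group with simply connected derived group has at least one compatible inclusion into a group with connected centre.
\end{enumerate}
To verify (N) one may use an inclusion \eqref{natural}, for which restriction preserves irreducibility.

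\begin{thm}\label{main thm}
Assume Working Hypotheses \ref{wh1}, \ref{wh2} and \ref{wh3}. Let $f:\bG\to\tbG$ be a morphism, and suppose that $f$ is tight or that {\rm(N)} holds. Then for every $\tvp$ and every $\trho\in\Irr(\tvp)$, with $\vp=\LL{f}\circ\tvp$, we have
\begin{equation}\label{law}
f^*\si(\tvp,\trho)\;\simeq\;\bigoplus_{\rho\in\Irr(\vp)}\langle\trho,\rho\rangle\cdot\si(\vp,\rho).
\end{equation}
Conversely, if \eqref{law} holds for all morphisms, then {\rm(N)} holds.
\end{thm}

\begin{proof}
The converse is immediate. In Steps 1 and 2 the groups are as in Section \ref{packets}.

\emph{Step 1: under {\rm(N)}, every inclusion $\bG\subset\tbG$ is compatible.} Choose compatible inclusions $\bG\subset\bG'$ and $\tbG\subset\tbG'$ into groups with connected centre. Let $\bG''$ be an amalgam of $\bG\subset\bG'$ and $\bG\subset\tbG'$. The inclusions of $\bG'$ and $\tbG'$ into $\bG''$ are tight, hence compatible by Theorem \ref{tight compatible}. By (C2), $\bG\subset\bG''$ and $\tbG\subset\bG''$ are compatible. Applying (C2) once more gives the claim. (Compare the reduction in \cite[Proposition 3.28]{Dil}.)

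\emph{Step 2: \eqref{stable identity} holds for all tight morphisms, and under {\rm(N)} for all morphisms.} For inclusions, apply Proposition \ref{stable} to the class of tight inclusions, or under (N) to the class of all inclusions. Next consider a projection $\mathrm{pr}:\tbG\times\bT\to\tbG$. By Lemma \ref{actions}(e), $S\Theta_{(\tvp,1)}$ is the pullback along $\mathrm{pr}$ of its own restriction to $\tG$. That restriction is $S\Theta_{\tvp}$, because $\tbG\subset\tbG\times\bT$ is tight. So $\mathrm{pr}$ satisfies \eqref{stable identity}. A general $f$ is injective on $\bG_{\der}$, since $\tbG_{\der}$ is simply connected. It therefore factors as
\[
\bG\;\subset\;\tbG\times(\bG/\bG_{\der})\xrightarrow{\ \mathrm{pr}\ }\tbG,
\]
and the inclusion is tight if $f$ is. This proves the claim.

\emph{Step 3: the general case.} Let $\dot t\in S^+_{\tvp}$ be semisimple, with image $\dot s\in S^+_\vp$. Step 2 applies to the morphism $f_1$ of Lemma \ref{pullback}. Hence
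\[
f^*\Theta^{\dot t}_{\tvp}=\Tran\big(f_1^*S\Theta_{\tilde\eta\circ\tvp}\big)=\Tran\big(S\Theta_{\eta\circ\vp}\big)=\Theta^{\dot s}_\vp.
\]
The Kottwitz signs of $\bG$ and $\tbG$ agree. Comparing the coefficients of $\Theta_\si$, for any irreducible representation $\si$ of $G$, we get
\[
\sum_{\trho\in\Irr(\tvp)}\langle\si,\si(\tvp,\trho)\rangle_G\,\tr\trho(\dot t)=
\begin{cases}
\tr\rho(\dot s)&\text{if }\si=\si(\vp,\rho),\\
0&\text{if }\si\notin\Pi_\vp.
\end{cases}
\]
This holds on all of $\cS^+_{\tvp}$. Linear independence of the characters of this finite group gives \eqref{law}.
\end{proof}

For an inclusion, \eqref{law} contains the equality $\langle\si,\ts\rangle_G=\langle\trho,\rho\rangle$ of \cite{Ch}. It also shows that $\si$ occurs in $\ts$ if and only if their parameters match and $\trho$ occurs in $\rho$.

The next theorem computes every multiplicity without (N) and without tightness. For a representation $\rho$ of a finite group and a subgroup $\tS$, let $\Pi_\rho(\tS)$ be the set of constituents of $\rho|_{\tS}$.

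\begin{thm}\label{formula thm}
Assume Working Hypotheses \ref{wh1}, \ref{wh2} and \ref{wh3}. Let $\bG\subset\tbG$ be any inclusion, let $\ts$ be tempered, and let $\si\in\Pi_{\ts}(G)$. Choose $\bG^\natural$ as in \eqref{natural}, and extend $\si$ to a tempered representation $\si(\vp^\natural,\rho)$ of $G^\natural$. Put
\[
\tS=\{s\in\cS_{\vp^\natural,\scn}:\chi_s|_{\tG}=1\}.
\]
Then for every $\trho\in\Pi_\rho(\tS)$,
\[
\langle\si,\ts\rangle_G=\dim\Hom_{\tS}(\trho,\rho)=\frac{\dim\rho}{\dim\trho}\,|\Pi_\rho(\tS)|^{-1}.
\]
\end{thm}

\begin{proof}
Let $\bG''$ be an amalgam of $\bG^\natural$ and $\tbG$. The subgroup $L=\tG\cdot Z(G'')$ of $G''$ is open of finite index, and it contains $G^\natural$. Apply Lemma \ref{prescribed image} to the image of $L$ in the $F$-points of $\bD=\bG''/\bG^\natural$. The resulting group $\bG'=\bG''\times_{\bD}\bD'$ contains $\bG^\natural$ and has connected centre, and the image of $G'$ in $G''$ is $L$.

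Extend $\ts$ to $L$ by extending its central character to a unitary character of $Z(G'')$. Let $\si'$ be the pullback to $G'$; it is tempered by Proposition \ref{clifford}(a). Since $G^\natural=Z(G^\natural)G$, there is a tempered extension $\si^\natural$ of $\si$ with
\[
\langle\si,\ts\rangle_G=\langle\si^\natural,\si'\rangle_{G^\natural}.
\]
Two tempered extensions of $\si$ differ by a twist. By Lemma \ref{actions}(b), such a twist changes neither the $\cS$-group, nor $\tS$, nor $\rho$. So we may take $\si^\natural=\si(\vp^\natural,\rho)$.

The inclusion $\bG^\natural\subset\bG'$ is tight. By Theorem \ref{main thm}, $\si'=\si(\vp',\rho')$ for a lift $\vp'$ of $\vp^\natural$, and the multiplicity above is $\langle\rho',\rho\rangle$. The groups $G'$ and $\tG$ have the same image in $\bG_{\ad}(F)$, so $\cS_{\vp',\scn}=\tS$ by Lemma \ref{S lemma}. Clifford's theorem completes the proof.
\end{proof}

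\begin{rem}\label{which groups}
For a given $f$, the proof of Theorem \ref{main thm} uses non-trivial rigidifications only for $\bG$ and $\tbG$. Every other group that occurs is quasi-split. Its adjoint group is a direct factor of $\bH_{\ad}\times\Res_{F'/F}(\PGL_n\times\PGL_n)$, where $\bH$ is an iterated endoscopic group of $\bG$, possibly $\bG^*$ itself.

Suppose instead that $f$ is an inclusion, and that one grants the compatibility of the inclusions obtained from $f$ by iterating $f\mapsto f_1$. This is part of Borel's desiderata. Then Proposition \ref{stable} and Step 3 prove \eqref{law} directly. In that case only Working Hypotheses \ref{wh1} and \ref{wh2} are needed, and only for $\bG$, $\tbG$ and the $z$-extensions of their iterated endoscopic groups.
\end{rem}

\begin{rem}
Extend the correspondence to all irreducible representations by the Langlands classification, as in \cite{SZ}. Adler and Prasad \cite[Section 4]{AP} show that the pullback of a Langlands quotient decomposes in the same way as the pullback of its inducing representation. The morphism of Levi subgroups induced by a tight $f$ is tight, by the dual criterion of Section \ref{morphisms}. Their reduction therefore extends Theorem \ref{main thm} to all irreducible representations.
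\end{rem}

\begin{rem}
If $Z(\bG)$ is connected, then the multiplication map $\bG\times Z(\bG)\to\bG$ and the first projection are tight. Applying Theorem \ref{main thm} to both, and using Lemma \ref{actions}(b), we find that the central character of $\si(\vp,\rho)$ is the one prescribed in \cite[10.1 and 10.3(1)]{Bor}. Under (N) the same follows for all groups. For quasi-split groups, Xu \cite{Xu} had reduced this desideratum to the parameters with $\cS_\vp=1$.
\end{rem}

\subsection{The decomposition of Hiraga and Saito for general groups}
The operators $A_\chi$ of \eqref{A} define a central extension of $I(\ts)$. The multiplicity records only the index of the radical of its commutator pairing. We now show that the whole pairing can be read from the enhanced parameter. For inner forms of $\SL_n\subset\GL_n$, the resulting decomposition is that of \cite[Lemma 12.6]{HS}.

\begin{thm}\label{HS thm}
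Assume Working Hypotheses \ref{wh1}, \ref{wh2} and \ref{wh3}. Let $f:\bG\subset\tbG$ be an inclusion, and suppose that $f$ is tight or that {\rm(N)} holds. Let $\vp=\LL{f}\circ\tvp$, and consider the representation
\[
V=\bigoplus_{\trho\in\Irr(\cS_{\tvp,\scn},\zeta)}\trho\boxtimes\si(\tvp,\trho)
\]
of $\cS_{\tvp,\scn}\times\tG$. The action of $\cS_{\tvp,\scn}$ extends to an action of $\cS_{\vp,\scn}$ such that
\begin{equation}\label{commutation}
s\circ g=\chi_s(g)\,g\circ s\qquad(s\in\cS_{\vp,\scn},\ g\in\tG),
\end{equation}
and such that, as a representation of $\cS_{\vp,\scn}\times G$,
\[
V\simeq\bigoplus_{\rho\in\Irr(\cS_{\vp,\scn},\zeta)}\rho\boxtimes\si(\vp,\rho).
\]
\end{thm}

\begin{proof}
Write $\cS=\cS_{\vp,\scn}$ and $\tS=\cS_{\tvp,\scn}$, and regard each $\chi_s$ as a character of $\tG$. Fix $\trho$, put $\ts=\si(\tvp,\trho)$, and let $\cT\subset\cS$ be the stabilizer of $\trho$. By Lemmas \ref{S lemma} and \ref{actions}(b),(d), the map $s\mapsto\chi_s$ is an isomorphism $\cT/\tS\to I(\ts)$.

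For $s\in\cT$ put $A_s=A_{\chi_s}$. Choose an operator $B_s$ on the space of $\trho$ with $B_s\trho(x)B_s^{-1}=\trho(sxs^{-1})$ for all $x\in\tS$. It is unique up to a scalar. We write $[x,y]=xyx^{-1}y^{-1}$.

\emph{Step 1: for $s,t\in\cT$ we have}
\begin{equation}\label{commutator}
[B_t\otimes A_t,\,B_s\otimes A_s]=\trho([t,s])\otimes1.
\end{equation}
By Schur's lemma, $[A_t,A_s]$ is a scalar $c$. Lemma \ref{prescribed image} gives a group $\bG'=\tbG\times_{\bD}\bD'$ such that the image of $G'$ in $\tG$ is $\ker\chi_s$. If $f$ is tight, then so is $\bG'\to\tbG$. Let $\vp'$ be the image of $\tvp$ in $\LL{\bG'}$. By Lemma \ref{S lemma}, the group $\cS_{\vp',\scn}$ is generated by $\tS$ and $s$.

By Proposition \ref{clifford}(c), the commutant of $\ts(\ker\chi_s)$ is spanned by the powers of $A_s$. So the eigenspaces of $A_s$ are the irreducible $G'$-subrepresentations of $\ts$. Let $\tau$ be one of them, with eigenvalue $\mu$. By Theorem \ref{main thm}, $\tau=\si(\vp',\kappa)$ for some $\kappa$ lying over $\trho$. The quotient $\cS_{\vp',\scn}/\tS$ is cyclic and fixes $\trho$, so $\kappa$ extends $\trho$. We may therefore take $B_s=\kappa(s)$.

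The space $A_t\tau$ is the eigenspace with eigenvalue $c^{-1}\mu$, and $G'$ acts on it by $\tau\chi_t^{-1}$. For $g\in\tG$, the space $\ts(g)\tau$ is the eigenspace with eigenvalue $\chi_s(g)\mu$, and $G'$ acts on it by ${}^g\tau$. Since $\tG$ permutes the eigenspaces transitively, there is a $g\in\tG$ with
\[
\chi_s(g)=c^{-1}\qquad\text{and}\qquad\tau\chi_t^{-1}\simeq{}^g\tau.
\]
Lemma \ref{actions}(c),(d), applied to $\bG\subset\bG'$, gives ${}^t\kappa\simeq\kappa\chi_g$. Restricting to $\tS$, we see that an intertwining operator must be a multiple of $B_t$. Thus $B_t\kappa(t^{-1}xt)B_t^{-1}=\chi_g(x)\kappa(x)$ for $x\in\cS_{\vp',\scn}$. Taking $x=tst^{-1}$ gives $[B_t,B_s]=c^{-1}\trho([t,s])$, which proves \eqref{commutator}.

\emph{Step 2: an action of $\cT$ on $W=\trho\boxtimes\ts$.} The pairs $(s,\,y\,B_s\otimes A_s)$, with $s\in\cT$ and $y\in\CC^\times$, form a central extension of $\cT$ by $\CC^\times$. It contains $\tS$ as a normal subgroup through $x\mapsto(x,\trho(x)\otimes1)$. By \eqref{commutator} the quotient by $\tS$ is abelian. It therefore splits over $\cT/\tS$, since $\CC^\times$ is divisible. A splitting gives an action of $\cT$ on $W$ that extends the action of $\tS$ and satisfies \eqref{commutation}.

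By Proposition \ref{clifford}(c), the operators of this action span $\End_G(W)$. Hence
\[
W\simeq\bigoplus_{\si\in\Pi_{\ts}(G)}\theta_\si\boxtimes\si,
\]
where the $\theta_\si$ are irreducible representations of $\cT$ lying over $\trho$. By \eqref{commutation}, we have $\theta_{{}^g\si}=\theta_\si\chi_g$ for $g\in\tG$.

By Clifford theory, the irreducible representations of $\cT$ over $\trho$ form one orbit under the characters of $\cT/\tS$. Induction maps them bijectively onto the irreducible representations of $\cS$ over $\trho$. By Theorem \ref{main thm}, the latter are exactly the enhancements of the members of $\Pi_{\ts}(G)$. After twisting the action by a character of $\cT/\tS$, we may thus assume that
\[
\si=\si\big(\vp,\Ind_{\cT}^{\cS}\theta_\si\big)
\]
for one $\si\in\Pi_{\ts}(G)$. As $\tG$ is transitive on $\Pi_{\ts}(G)$, Lemma \ref{actions}(c) shows that this holds for all of them.

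\emph{Step 3: induction.} Let $\tG$ act on $\CC[\cS]\otimes_{\CC[\cT]}W$ by $g(s\otimes w)=\chi_s(g)^{-1}s\otimes gw$. This is well defined and satisfies \eqref{commutation}. As a representation of $\tS\times\tG$, the space is
\[
\bigoplus_{s\in\cS/\cT}{}^s\trho\boxtimes\ts\chi_s^{-1}=\bigoplus_{s\in\cS/\cT}{}^s\trho\boxtimes\si(\tvp,{}^s\trho),
\]
by Lemma \ref{actions}(d). As a representation of $\cS\times G$, it is the sum of the $\rho\boxtimes\si(\vp,\rho)$ with $\rho$ over $\trho$. Summing over the $\cS$-orbits of $\trho$ proves the theorem.
\end{proof}

\appendix
\section{Examples}\label{sec examples}

\begin{exa}
Let $E/F$ be quadratic, and let $\mathrm{U}_m\subset\mathrm{GU}_m$ be the quasi-split unitary and unitary similitude groups. Here $\lambda$ is the similitude character and $\nu$ is the inclusion of the scalars. The group in Proposition \ref{link} is
\[
\bJ=\{(g,h_1,h_2)\in\mathrm{GU}_m\times\GL_2\times\GL_2:\lambda(g)=\det h_1=\det h_2\}.
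\]
Its two endoscopic groups are
\[
\bJ_0\simeq\mathrm{GU}_m\times\mathbb{G}_m^2\qquad\text{and}\qquad\bJ_1\simeq\mathrm{U}_m\times\bR_E\times\mathrm{U}_1.
\]
The two identities \eqref{two identities} force the $L$-packets of $\mathrm{U}_m$ to be the restrictions of those of $\mathrm{GU}_m$. The second copy of $\GL_2$ is what makes $s_1$ centralize the parameter: the matrix $d$ alone commutes with $r$ only up to sign.
\end{exa}

\begin{exa}\label{E7}
We show that (N) does not follow from the working hypotheses. More precisely, if some correspondence satisfies them, then some correspondence satisfies them and violates (N).

In the adjoint complex group of type $E_7$, the unipotent classes $E_7$ and $E_7(a_1)$ are distinguished and have connected centralizers \cite[Section 13.1]{Car}. They give two non-conjugate homomorphisms $\phi_1,\phi_2$ from $L_F$ to this group, trivial on $W_F$ and with trivial centralizer.

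Call a simple normal subgroup $M$ of a dual group $\hG$ \emph{special} if it is $\Gamma$-stable and adjoint of type $E_7$. Since $\Aut(M)=M$, it is a direct factor of $\LL{\bG}$. The $M$-coordinate of a parameter is given by its conjugation action on $M$. Define an involution $\vp\mapsto\vp^\dagger$ on classes of parameters by exchanging $\phi_1$ and $\phi_2$ in every special coordinate and leaving everything else unchanged. Then $C_{\vp^\dagger}=C_\vp$, so we can define a new correspondence by
\[
\si^\dagger(\vp,\rho)=\si(\vp^\dagger,\rho).
\]
It clearly satisfies Working Hypotheses \ref{wh1} and \ref{wh3}.

Let $\dot s\in S^+_\vp$ be semisimple. Its image $s$ is trivial in every coordinate that has been changed. So $(\vp,\dot s)$ and $(\vp^\dagger,\dot s)$ have the same endoscopic datum and the same $z$-pairs. A simple factor of $\hH$ of type $E_7$ is either a simple factor of $\hG$ or lies in a factor of type $E_8$. In the second case it is simply connected. Therefore the special subgroups of $\hH_1$ are exactly the special subgroups of $\hG$ contained in $\hH$, and $\eta\circ\vp^\dagger=(\eta\circ\vp)^\dagger$. Thus the new correspondence also satisfies Working Hypothesis \ref{wh2}.

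If $Z(\bG)$ is connected, then $\hG_{\der}$ is simply connected and has no special subgroup. So the two correspondences agree for all groups with connected centre. They attach different $L$-parameters to some representations of the split simply connected group of type $E_7$. Hence, for any inclusion of that group into a group with connected centre, at most one of them satisfies \eqref{law}. By Theorem \ref{main thm}, at most one of them satisfies (N).

This example concerns the full law \eqref{law}. When (N) fails, we do not know whether the purely numerical formula of Theorem \ref{formula thm} remains true with the enhanced parameter of $\si$ in place of that of its extension.
\end{exa}

\end{document}
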